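\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scal}{\mathrm{R}}
\newcommand{\dirac}{/\kern-5pt\partial}

\title{Clifford Monopoles: Compactness, Null Spinors\\ and the Dimensions Ten to Thirteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions in which the Clifford monopole equations of Herrera and Santana share the compactness property of the Seiberg--Witten equations. For $n\geq3$, the twisted spinors can be chosen so that the moduli space is compact on every closed $n$-manifold if and only if $n=3,4,5,6,10,11,12$ or $13$. For $n\geq 6$ we list all the irreducible choices, with one case left undecided. K\"ahler--Einstein manifolds give non-trivial solutions, and in dimension $12$ we show that their moduli space is a point. On the other hand, for $n\geq4$ every Clifford monopole of a generic metric is flat.
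\end{abstract}

\section{Introduction}

The moduli space of the Seiberg--Witten equations on a closed $4$-manifold is compact \cite{KM,Witten}. The reason is algebraic: the $2$-form built from a positive spinor vanishes only when the spinor does, so the Weitzenb\"ock formula bounds the spinor.

Herrera and Santana \cite{HS} described the special Riemannian holonomies by means of parallel twisted pure spinors. The curvature identities of these spinors led them to the \emph{Clifford monopole equations}
\begin{gather}
\dirac^\theta\phi=0,\qquad \Theta=E\big(\eta^\phi\big).\label{eq:CM}
\end{gather}
Here $\theta$ is a connection, with curvature $\Theta$, on an auxiliary bundle $F$ of rank $r$ over an $n$-manifold. The spinor $\phi$ takes values in $\Delta_n\otimes\Delta_r^{\otimes m}$, the $\bigwedge^2F$-valued $2$-form $\eta^\phi$ is quadratic in $\phi$, and $E$ is an endomorphism of $2$-forms. They proposed \eqref{eq:CM}, for suitable parameters, as a generalization of the Seiberg--Witten equations. They also reported preliminary work pointing to a smooth compact moduli space and a topological field theory, with particular attention to dimension $8$.

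We determine for which parameters compactness holds. As with positive spinors in dimension $4$, we allow $\phi$ to be restricted to any invariant real subspace $S\subset\Delta_n\otimes\Delta_r^{\otimes m}$. We take $E$ negative definite, which is the sign of the Seiberg--Witten equations. Our main result (Theorem~\ref{thm:main}) is that, for $n\geq3$, \emph{some choice of $r$, $m$ and $S\neq0$ gives a compact moduli space on every closed manifold if and only if}
\begin{gather}
n\in\{3,4,5,6,10,11,12,13\}.\label{eq:list}
\end{gather}
Thus no choice works in the dimensions of exceptional holonomy, but compactness returns in dimensions $10$ to $13$. An irreducible $S$ is built from an irreducible spin representation of $\Spin(n)$ and an irreducible representation $V$ of $\Spin(r)$. For $n\geq6$ and $(n,r)\neq(10,10)$, those which give compact moduli spaces are exactly the ones in Table~\ref{table:list}.

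\begin{table}[h!]\centering
\begin{tabular}{|c|c|l|}\hline
$n$ & $r$ & $V$\\\hline
$6,\ 10$ & $2$ & any non-trivial character\\
$6$ & $3,4,5,6,10$ & spin or half-spin representation\\
$10$ & $3,4,5,6$ & spin or half-spin representation\\
$11,\ 12,\ 13$ & $3,4,5$ & spin or half-spin representation\\\hline
\end{tabular}
\caption{Irreducible spinor modules with compact moduli spaces.}\label{table:list}
\end{table}

Dimension $12$ is especially close to dimension $4$. With $r=3$ and $m=1$ one has the identity $|\eta^\phi|^2=6|\phi|^4$ in both. It yields a sharp curvature estimate, from which we compute the moduli space of a K\"ahler--Einstein sixfold (Theorem~\ref{thm:KE}).

Compactness does not, however, lead to new invariants. We prove that, for $n\geq4$ and fixed $E$, a generic metric in any conformal class has only solutions with $\Theta=0$, even locally (Theorem~\ref{thm:generic}). In the compact theories the generic moduli space is therefore just that of flat connections.

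Several related equations have been studied. Monopoles for ${\rm Sp}(1)$-twisted spinors appear in dimension $4$ in \cite{OT}, and in dimension $3$ in \cite{Bera,Lim}. The role of the zeros of the quadratic map in the loss of compactness is well known in low dimensions; see \cite{HW}. Elliptic equations on $\Spin(7)$-manifolds were proposed in \cite{BDK}. Fine and Ghosh \cite{FG} obtain elliptic equations in all dimensions by coupling spinors to forms of higher degree; their quadratic map is different, and our results do not cover it. On the algebraic side, the spin representations in dimensions $11$, $12$ and $13$ occur in Knop's list of multiplicity free symplectic representations \cite{Knop}. This is the invariant-theoretic counterpart of Proposition~\ref{prop:quaternionic}, which we prove directly and with explicit constants. In the dimensions outside \eqref{eq:list} we use projective doubly even binary codes, whose possible lengths are known \cite{HHKKW}.

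We do not settle the case $n=r=10$ with $V$ a half-spin representation, but it does not affect \eqref{eq:list}. Theorem~\ref{thm:generic} requires $E$ to be fixed, so it does not apply when $E$ is the curvature operator of the varying metric, a choice also considered in \cite{HS}.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:algebra} we study the zeros of $\phi\mapsto\eta^\phi$, and in Section~\ref{sec:compact} we prove the main theorem. Section~\ref{sec:holonomy} treats K\"ahler--Einstein manifolds, and Section~\ref{sec:generic} treats generic metrics.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{HS}, and refer to \cite{FH,LM} for standard facts about spin representations. Throughout, $n\geq3$ and $r\geq2$.

\subsection{Spinor modules}

Let $(e_1,\dots,e_n)$ and $(f_1,\dots,f_r)$ be orthonormal bases of $\R^n$ and $\R^r$. We write $\langle\,,\rangle$ for Hermitian products and $(\,,)$ for their real parts. The symbol $\Delta$ denotes an irreducible complex spin representation of $\Spin(n)$: it is $\Delta_n$ for odd $n$ and one of $\Delta_n^\pm$ for even $n$. It has a real structure for $n\equiv0,\pm1\pmod 8$ and a quaternionic structure for $n\equiv3,4,5\pmod8$. Otherwise it is not self-conjugate. Real and quaternionic structures are both denoted by $\jj$.

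\begin{Definition}
A \emph{spinor module} is a non-zero real subspace $S\subset\Delta_n\otimes\Delta_r^{\otimes m}$ invariant under $\Spin(n)\times\Spin(r)$. For $\phi\in S$ put
\begin{gather*}
\eta^\phi_{kl}(e_a,e_b)=\big(e_ae_b\cdot\kappa^m_{r*}(f_kf_l)\cdot\phi,\phi\big),\qquad a<b,\quad k<l,
\end{gather*}
where $\kappa_{r*}^m$ is the action of $\spin(r)$. Let $|\eta^\phi|^2$ be the sum of the squares of these numbers. We call $\phi$ \emph{null} if $\eta^\phi=0$. We call $S$ \emph{proper} if $0$ is its only null spinor.
\end{Definition}

Thus $\phi$ is null exactly when
\begin{gather}
(\xi\zeta\phi,\phi)=0\qquad\text{for all } \xi\in\spin(n),\ \zeta\in\spin(r).\label{eq:null}
\end{gather}
This condition involves only the real orthogonal representation $S$. If $S$ is proper, then so are its submodules, and $|\eta^\phi|^2\geq c|\phi|^4$ for some $c>0$.

An irreducible spinor module is associated to a tensor product $\Delta\otimes V$, where $V$ is an irreducible complex representation of $\Spin(r)$. There are two possibilities:
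\begin{itemize}\itemsep=0pt
\item If $\Delta$ and $V$ are both real or both quaternionic, $S$ is isomorphic to the fixed space of $\jj\otimes\jj$.
\item Otherwise $S$ is isomorphic to $\Delta\otimes V$, regarded as a real representation.
\end{itemize}
In both cases we write $S=[\Delta\otimes V]$. Every $V$ occurs for some $m$, since $\Delta_r$ is faithful and self-conjugate.

\subsection{The moduli space}

Let $M$ be a closed Riemannian $\Spin^r$ manifold on which the twisted spinor bundle with fibre $\Delta_n\otimes\Delta_r^{\otimes m}$ is defined. A spinor module $S$ determines a subbundle. The gauge group $\mathcal G$ consists of the sections of the bundle of groups $\Spin(r)$ associated to $F$ by conjugation. Its image in the ${\rm SO}(r)$ gauge group has finite index, because the obstruction to lifting lies in $H^1(M;\mathbb Z_2)$.

The \emph{moduli space} $\mathcal M_S$ is the space of smooth solutions of \eqref{eq:CM} with $\phi$ in this subbundle, modulo $\mathcal G$, with the $C^\infty$ topology.

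In the conventions of \cite{HS}, the twisting curvature is $-\frac12\sum_{k<l}\Theta_{kl}\,\kappa^m_{r*}(f_kf_l)$. If $\dirac^\theta\phi=0$, the Lichnerowicz formula therefore gives
\begin{gather}
\tfrac12\,{\rm d}^*{\rm d}|\phi|^2+\big|\nabla^\theta\phi\big|^2+\tfrac14\scal|\phi|^2-\tfrac12\big(\Theta,\eta^\phi\big)=0,\label{eq:W}
\end{gather}
where $\scal$ is the scalar curvature.

\subsection{Balanced vectors}

A non-zero vector $v$ in a unitary representation of a compact Lie group is \emph{balanced} if $\langle\zeta v,v\rangle=0$ for all $\zeta$ in the Lie algebra.

\begin{Lemma}\label{lem:selfconj}
Let $U$ be a self-conjugate irreducible representation with highest weight $\lambda\neq0$, and suppose that $2\lambda$ is not a root. If $u$ is a highest weight vector, then $\langle\zeta u,\jj u\rangle=0$ for all $\zeta$, and $u+\jj u$ is balanced.
\end{Lemma}

\begin{proof}
The vector $\jj u$ has weight $-\lambda$, whereas the weights in $\zeta u$ differ from $\lambda$ by zero or a root. This gives the first claim. The second follows from $\langle\zeta\jj u,\jj u\rangle=\overline{\langle\zeta u,u\rangle}=-\langle\zeta u,u\rangle$.
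\end{proof}

The lemma applies to every self-conjugate $\Delta$ with $n\geq6$, since then $2\lambda=(1,\dots,1,\pm1)$ has at least three non-zero entries.

\begin{Lemma}\label{lem:balanced}
The irreducible representations of $\Spin(r)$ without balanced vectors are the non-trivial characters for $r=2$, and the spin or half-spin representations for $r=3,4,5,6,10$.
\end{Lemma}

\begin{proof}
The case $r=2$ is clear. For $r=4$, Lemma~\ref{lem:selfconj} gives a balanced vector in every non-trivial irreducible representation except the two copies of $\C^2$, which have none.

In the other cases the Lie algebra is simple. By the theorem of Kempf and Ness \cite{KN}, a balanced vector exists if and only if the complexified group has a non-constant invariant polynomial. The irreducible representations of simple groups without such invariants are known \cite{SK}. Up to duality they are $\C^k$ for ${\rm SL}(k,\C)$, $\bigwedge^2\C^{2k+1}$ for ${\rm SL}(2k+1,\C)$, $\C^{2k}$ for ${\rm Sp}(2k,\C)$, and a half-spin representation of $\Spin(10,\C)$. The isomorphisms $\Spin(3)\cong{\rm SU}(2)$, $\Spin(5)\cong{\rm Sp}(2)$ and $\Spin(6)\cong{\rm SU}(4)$ give the result.
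\end{proof}

\section{Null twisted spinors}\label{sec:algebra}

\subsection{Existence of null spinors: $n=7,8,9$ and $n\geq14$}

Call a subset $X$ of a finite-dimensional vector space over $\mathbb F_2$ \emph{divisible} if every linear form takes the value $1$ at a number of points of $X$ which is a multiple of four. The following fact is known in coding theory \cite{HHKKW}; we include the short construction.

\begin{Lemma}\label{lem:code}
A divisible set with $n$ elements exists for $n=7,8,9$ and for all $n\geq14$.
\end{Lemma}

\begin{proof}
The set $\mathbb F_2^3\setminus\{0\}$ is divisible, and so is a $3$-dimensional affine subspace not containing $0$. Adding $0$ to the latter gives a divisible set of size $9$.

The set $\mathbb F_2^4\setminus\{0\}$ is divisible and has $15$ elements. Identify $\mathbb F_2^4$ with $\mathbb F_4^2$, and let $P_1,\dots,P_5$ be the $\mathbb F_4$-lines. The sets $P_p\setminus\{0\}$ partition our set. Adjoin new independent vectors $z_1,\dots,z_5$. Replacing $P_p\setminus\{0\}$ by $z_p+P_p$ raises the size by one and preserves divisibility. Indeed, a form which is non-zero on $P_p$ takes the value $1$ twice on each of the two sets. A form which vanishes on $P_p$ takes it $0$ or $4$ times on the new set. This gives the sizes $15,\dots,20$.

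Finally, the union of two divisible sets not containing $0$, placed in the direct sum of their vector spaces, is divisible. This gives $14=7+7$ and $21=7+7+7$, and then all larger sizes by adding $8$.
\end{proof}

\begin{Proposition}\label{prop:code}
If $n=7,8,9$ or $n\geq14$, then no spinor module is proper.
\end{Proposition}

\begin{proof}
Let $\{x_1,\dots,x_n\}$ be divisible. For a linear form $\ell$, put $I_\ell=\{a\,|\,\ell(x_a)=1\}$ and
\begin{gather*}
\epsilon_\ell=\prod_{a\in I_\ell}e_a\in\Spin(n).
\end{gather*}
Since $|I_\ell|\equiv0\pmod4$, we have $\epsilon_\ell^2=1$. The identity
$|I_\ell|+|I_{\ell'}|-|I_{\ell+\ell'}|=2|I_\ell\cap I_{\ell'}|$
shows that $|I_\ell\cap I_{\ell'}|$ is even, so the $\epsilon_\ell$ commute. They act on $S$ as commuting orthogonal involutions, and have a common eigenvector $\phi\neq0$.

Given $a\neq b$, choose $\ell$ with $\ell(x_a)\neq\ell(x_b)$. Then $\epsilon_\ell$ anticommutes with $e_ae_b$ and commutes with every $\zeta\in\spin(r)$. Hence
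\begin{gather*}
(e_ae_b\zeta\phi,\phi)=(\epsilon_\ell e_ae_b\zeta\phi,\epsilon_\ell\phi)=-(e_ae_b\zeta\epsilon_\ell\phi,\epsilon_\ell\phi)=-(e_ae_b\zeta\phi,\phi),
\end{gather*}
and $\phi$ is null.
\end{proof}

\begin{Remark}
The proof uses only that the twisting group commutes with $\Spin(n)$. Null spinors therefore exist in these dimensions for every compact gauge group and every representation.
\end{Remark}

\subsection{Absence of null spinors: $3\leq n\leq 6$ and $10\leq n\leq13$}

Consider the Hermitian involutions $\gamma_{ab}=\ii\,e_ae_b$ of $\Delta$, and the operator
\begin{gather*}
T=\sum_{a<b}\gamma_{ab}\otimes\gamma_{ab}
\end{gather*}
on $\Delta\otimes\Delta$. For $s,t\in\Delta$ put $s\wedge t=(s\otimes t-t\otimes s)/\sqrt2$. Then
\begin{gather}
\langle T(s\wedge t),s\wedge t\rangle=\sum_{a<b}\big(\langle\gamma_{ab}s,s\rangle\langle\gamma_{ab}t,t\rangle-|\langle\gamma_{ab}s,t\rangle|^2\big).\label{eq:T}
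\end{gather}

\begin{Lemma}\label{lem:T}
On $\bigwedge^2\Delta$ we have $T\leq t_n$, with $t_n$ as in Table~{\rm\ref{table:constants}}. On an invariant vector, $T$ acts as $-\binom n2$.
\end{Lemma}

\begin{table}[h!]\centering
$\begin{array}{|c|cccccccc|}\hline
n&3&4&5&6&10&11&12&13\\\hline
d=\dim_\C\Delta&2&2&4&4&16&32&32&64\\
t_n&-3&-6&-2&-5&-3&1&-2&2\\
c_n&3&6&6&&&5/2&6&1/2\\\hline
\end{array}$
\caption{The constants in Lemma~\ref{lem:T} and Proposition~\ref{prop:quaternionic}.}\label{table:constants}
\end{table}

\begin{proof}
Write $\Lambda^k=\bigwedge^k\C^n$. For odd $n$, the space $\Delta\otimes\Delta$ is the sum of the $\Lambda^k$ with $0\leq k\leq(n-1)/2$. For even $n$, it is the sum of one half of $\Lambda^{n/2}$ and the $\Lambda^k$ with $k=n/2-2,\ n/2-4,\dots$.

The element $e_ae_b$ acts on $\Lambda^k$ as twice the standard rotation generator. The Casimir operator therefore satisfies
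\begin{gather*}
\sum_{a<b}(\gamma_{ab}\otimes1+1\otimes\gamma_{ab})^2=4k(n-k)\qquad\text{on }\Lambda^k.
\end{gather*}
Consequently $T=2k(n-k)-\binom n2$ on $\Lambda^k$, and this increases with $k$ for $k\leq n/2$.

The summand of highest degree contains the square of a highest weight vector, so it is symmetric. Hence the summands of $\bigwedge^2\Delta$ have $k\leq(n-3)/2$ for odd $n$, and $k\leq n/2-2$ for even $n$. These values of $k$ give $t_n$.
\end{proof}

\begin{Proposition}\label{prop:quaternionic}
Let $n=3,4,5,11,12$ or $13$, and $S=[\Delta\otimes\Delta_3]$. Then
\begin{gather*}
\big|\eta^\phi\big|^2\geq c_n|\phi|^4\qquad\text{for all }\phi\in S,
\end{gather*}
with $c_n>0$ as in Table~{\rm\ref{table:constants}}. For $n=4$ and $n=12$ this is an equality.
\end{Proposition}

\begin{proof}
Here $\Delta$ is quaternionic. We may identify $S$ isometrically with $\Delta$, so that $\Spin(3)={\rm Sp}(1)$ acts by quaternionic scalars. Up to sign, the elements $f_kf_l$ act as $\ii$, $\jj$ and $\ii\jj$. Let $s\in\Delta$ be a unit vector. Since $\langle\gamma_{ab}\jj s,\jj s\rangle=-\langle\gamma_{ab}s,s\rangle$, formula \eqref{eq:T} gives
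\begin{gather*}
|\eta^s|^2=\sum_{a<b}\big(\langle\gamma_{ab}s,s\rangle^2+|\langle\gamma_{ab}s,\jj s\rangle|^2\big)=-\langle Tw,w\rangle,\qquad w=s\wedge\jj s.
\end{gather*}

Extend $s=s_1$ to a quaternionic orthonormal basis $s_1,\dots,s_{d/2}$. The vectors $s_p\wedge\jj s_p$ are orthonormal, and their sum is invariant. So the component of the unit vector $w$ along the invariant line has squared norm $2/d$. By Lemma~\ref{lem:T},
\begin{gather*}
|\eta^s|^2\geq\frac2d\binom n2-\Big(1-\frac2d\Big)t_n=c_n.
\end{gather*}
In particular,
\begin{gather*}
c_{11}=\frac{55-15}{16},\qquad c_{12}=\frac{66+30}{16},\qquad c_{13}=\frac{78-62}{32}.
\end{gather*}
For $n=4$ we have $\bigwedge^2\Delta=\Lambda^0$. For $n=12$ the dimension count $496=1+495$ gives $\bigwedge^2\Delta=\Lambda^0\oplus\Lambda^4$. In both cases equality holds.
\end{proof}

\begin{Proposition}\label{prop:complex}
If $n=6$ or $10$, then $[\Delta\otimes\Delta_3]$ is proper.
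\end{Proposition}

\begin{proof}
Now $S=\Delta\otimes\C^2$. Let $\phi=(s,t)$ be null. The operators $\xi\zeta$ in \eqref{eq:null} are Hermitian, so $\langle\xi\zeta\phi,\phi\rangle=0$. By linearity this also holds for $\zeta\in\mathfrak{sl}(2,\C)$. Taking $\zeta$ diagonal and then nilpotent gives
\begin{gather*}
\langle\gamma_{ab}s,s\rangle=\langle\gamma_{ab}t,t\rangle,\qquad\langle\gamma_{ab}s,t\rangle=0.
\end{gather*}
The right-hand side of \eqref{eq:T} is then $\sum_{a<b}\langle\gamma_{ab}s,s\rangle^2$. The left-hand side is non-positive, since $t_n<0$. So all these numbers vanish, for both $s$ and $t$. By Lemma~\ref{lem:balanced}, $\Delta$ has no balanced vector, and $s=t=0$.
\end{proof}

\subsection{Classification}

\begin{Theorem}\label{thm:algebra}
Proper spinor modules exist exactly in the dimensions \eqref{eq:list}. If $n\geq6$ and $(n,r)\neq(10,10)$, the module $[\Delta\otimes V]$ is proper if and only if it appears in Table~{\rm\ref{table:list}}.
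\end{Theorem}

\begin{proof}
The first assertion follows from Propositions~\ref{prop:code}, \ref{prop:quaternionic} and \ref{prop:complex}. For the second we may assume that $n\in\{6,10,11,12,13\}$.

Suppose that $V$ has a balanced vector $v$, and let $s\in\Delta$ be a highest weight vector. If $S=\Delta\otimes V$, then $s\otimes v$ is null. If $S$ is the real form, consider the non-zero element
\begin{gather*}
\phi=s\otimes v+\jj s\otimes\jj v.
\end{gather*}
The diagonal terms of $(\xi\zeta\phi,\phi)$ vanish because $v$ and $\jj v$ are balanced. The cross terms vanish by Lemma~\ref{lem:selfconj}. So $\phi$ is null. Thus, if $S$ is proper, $V$ is one of the representations in Lemma~\ref{lem:balanced}.

Suppose next that $n=11,12$ or $13$ and that $V$ is not quaternionic. Then $S=\Delta\otimes V$. By Lemma~\ref{lem:selfconj}, $\Delta$ has a balanced vector, whose product with any vector of $V$ is null. This excludes $r=2,6,10$ in these dimensions, and leaves the entries of Table~\ref{table:list}.

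It remains to check that these entries are proper.
\begin{itemize}\itemsep=0pt
\item For $r=2$, a non-zero null spinor would be a balanced vector in $\Delta$. There is none for $n=6,10$.
\item For $r=3$, apply Propositions~\ref{prop:quaternionic} and \ref{prop:complex}. The case $r=4$ is the same, since $\spin(4)$ acts on a half-spin representation through one $\mathfrak{su}(2)$ summand.
\item For $r=5$, restrict to $\Spin(4)$. Then $S=[\Delta\otimes\Delta_4^+]\oplus[\Delta\otimes\Delta_4^-]$, and each $\mathfrak{su}(2)$ acts on only one summand. Both components of a null spinor are therefore null, and vanish.
\item For $r=6$, write $\phi=(s_1,\dots,s_4)\in\Delta\otimes\C^4$. Apply Proposition~\ref{prop:complex} to the copies of $\mathfrak{su}(2)\subset\mathfrak{su}(4)$ which act on $(s_1,s_2)$ and on $(s_3,s_4)$.
\item The case $(n,r)=(6,10)$ follows from $(n,r)=(10,6)$, because \eqref{eq:null} is symmetric in the two groups.\qedhere
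\end{itemize}
\end{proof}

\section{Compactness of the moduli space}\label{sec:compact}

We call $E$ \emph{negative definite} if $(E\alpha,\alpha)<0$ for all $2$-forms $\alpha\neq0$.

\begin{Theorem}\label{thm:main}
For a spinor module $S$, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$1)$] $\mathcal M_S$ is compact for every closed Riemannian $\Spin^r$ manifold on which it is defined, and every negative definite $E$;
\item[$2)$] $S$ is proper.
\end{enumerate}
Such modules exist if and only if $n\in\{3,4,5,6,10,11,12,13\}$. For $n\geq6$ and $(n,r)\neq(10,10)$, the irreducible ones are those of Table~{\rm\ref{table:list}}.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:algebra}, only the equivalence needs proof.

Suppose that $\phi\neq0$ is null. Take a flat torus with trivial Spin structure, trivial $F$ and trivial connection. The constant spinors $t\phi$, $t\in\R$, solve \eqref{eq:CM}. Their norms are unbounded, so $\mathcal M_S$ is not compact.

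Conversely, suppose that $|\eta^\phi|^2\geq c|\phi|^4$ and $(E\alpha,\alpha)\leq-\varepsilon|\alpha|^2$, with $c,\varepsilon>0$. We argue as in \cite{KM}. At a maximum of $|\phi|^2$, formula \eqref{eq:W} gives $\frac14\scal|\phi|^2+\frac12\varepsilon c|\phi|^4\leq0$. Hence
\begin{gather*}
\sup_M|\phi|^2\leq\frac1{2\varepsilon c}\max\big(0,-\min_M\scal\big).
\end{gather*}
The second equation in \eqref{eq:CM} then bounds all of $\Theta$ pointwise, uniformly over all solutions.

Let $(\phi_\nu,\theta_\nu)$ be a sequence of solutions, and fix $p>n$. Cover $M$ by finitely many balls, so small that Uhlenbeck's gauge fixing theorem \cite{U} applies to every $\theta_\nu$. In the resulting local gauges, ${\rm d}^*\theta_\nu=0$ and $\theta_\nu$ is bounded in $W^{1,p}$. Apply interior elliptic estimates alternately to
\begin{gather*}
\dirac^{\theta_\nu}\phi_\nu=0\qquad\text{and}\qquad {\rm d}^*\theta_\nu=0,\quad {\rm d}\theta_\nu=E\big(\eta^{\phi_\nu}\big)-\theta_\nu\wedge\theta_\nu.
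\end{gather*}
This bounds all derivatives of $\phi_\nu$ and $\theta_\nu$ on slightly smaller balls, and hence all derivatives of the transition functions.

The usual patching argument \cite[Section~4.4.2]{DK} shows that a subsequence of the $\theta_\nu$ converges smoothly after ${\rm SO}(r)$ gauge transformations. Since the image of $\mathcal G$ has finite index, we may take these transformations in $\mathcal G$ after passing to a further subsequence. The spinors are then bounded in every $C^k$ norm, so a subsequence converges to a solution.
\end{proof}

In dimension $8$ the failure of compactness is not confined to flat tori, and cannot be removed by perturbing the metric.

\begin{Corollary}\label{cor:eight}
Let $M$ be a closed Spin $8$-manifold with $\hat A(M)\neq0$, for example one admitting a metric of holonomy $\Spin(7)$. Let $F$ be trivial and $S=\Delta_8\otimes\Delta_r^{\otimes m}$. Then $\mathcal M_S$ is non-compact for every metric and all $r$, $m$ and $E$.
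\end{Corollary}

\begin{proof}
The index theorem gives a non-zero real harmonic spinor $\psi$. For $\xi\in\spin(8)$, the number $\langle\xi\psi,\psi\rangle$ is both real and imaginary, so it vanishes. Thus $\psi\otimes v$ is null and harmonic for the trivial connection, for every constant $v$.
\end{proof}

\begin{Remark}
In these non-compact families both $\Theta$ and $\eta^\phi$ vanish. They remain solutions if one imposes only some components of the curvature equation, such as its projection to $\bigwedge^2_7$ on a $\Spin(7)$-manifold.
\end{Remark}

\section{Solutions with special Riemannian holonomy}\label{sec:holonomy}

In this section $E=-{\rm Id}$ and $m=1$.

\subsection{K\"ahler--Einstein manifolds}

Let $(X,\omega)$ be a compact K\"ahler--Einstein manifold of complex dimension $k$, with $\scal<0$. We recall the solution found in \cite{HS}. The canonical $\Spin^2$ structure has a parallel spinor $s\otimes v$, where $s$ is a classical pure spinor. Both $\Theta_{12}$ and $\eta_{12}^{s\otimes v}=\pm|s\otimes v|^2\omega$ are constant multiples of $\omega$. Since $|\omega|^2=k$, formula \eqref{eq:W} shows that $\Theta=-\eta^{s\otimes v}$ when
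\begin{gather*}
|s\otimes v|^2=-\frac{\scal}{2k}.
\end{gather*}
For $k=3$ and $5$, this is a non-flat solution of a compact theory in dimensions $6$ and $10$.

Now let $M=X$ with $k=6$, or $M=X\times S^1$ with $k=5,6$. Extend the structure group by $\Spin(2)\subset\Spin(3)$, and call the resulting connection $\theta_0$. The spinor
\begin{gather*}
\phi_0=\tfrac1{\sqrt2}(s\otimes v+\jj s\otimes\jj v)
\end{gather*}
is parallel and takes values in $[\Delta\otimes\Delta_3]$. Here $\Delta$ is the irreducible spin representation containing $s$. A pure spinor is a highest weight vector, so the cross terms in $\eta^{\phi_0}$ vanish by Lemma~\ref{lem:selfconj}. Thus $\eta_{12}$ is unchanged and $\eta_{13}=\eta_{23}=0$. The pair $(\phi_0,\theta_0)$ is therefore a non-flat solution of a compact theory in dimension $11$, $12$ or $13$.

\subsection{Dimension $n=12$, rank $r=3$}

The next argument is modelled on the four-dimensional estimates in \cite{LeBrun,Witten}.

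\begin{Theorem}\label{thm:KE}
Let $n=12$ and $S=[\Delta\otimes\Delta_3]$. Every Clifford monopole on a closed connected manifold satisfies
\begin{gather}
\int_M|\Theta|^2\leq\frac1{24}\int_M\scal^2.\label{eq:sharp}
\end{gather}
If equality holds and $\phi\neq0$, then $\phi$ is parallel and $\scal=-12|\phi|^2$. On a compact K\"ahler--Einstein sixfold with $\scal<0$, with the $\Spin^3$ structure and the chirality chosen above, $\mathcal M_S$ consists of the single point $[\phi_0,\theta_0]$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:quaternionic}, $|\Theta|^2=6|\phi|^4$. Integrating \eqref{eq:W} gives
\begin{gather*}
\int_M\big|\nabla^\theta\phi\big|^2+3\int_M|\phi|^4=-\frac14\int_M\scal|\phi|^2.
\end{gather*}
The Cauchy--Schwarz inequality yields \eqref{eq:sharp} and its equality case.

Now let $M$ be K\"ahler--Einstein, so that $(\phi_0,\theta_0)$ attains equality. Decompose a real $2$-form as $\alpha=\alpha_\omega+\alpha'+\alpha''$. Here $\alpha_\omega$ is a multiple of $\omega$, $\alpha'$ has type $(2,0)+(0,2)$, and $\alpha''$ is primitive of type $(1,1)$. Then
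\begin{gather*}
\alpha\wedge\alpha\wedge\frac{\omega^4}{4!}=\big(5|\alpha_\omega|^2+|\alpha'|^2-|\alpha''|^2\big)\,{\rm vol}.
\end{gather*}
The cohomology class of $\sum_{k<l}\Theta_{kl}\wedge\Theta_{kl}$ does not depend on the connection. Hence every solution satisfies
\begin{gather*}
5\int_M|\Theta|^2\geq\int_M\sum_{k<l}\Theta_{kl}\wedge\Theta_{kl}\wedge\frac{\omega^4}{4!}=5\int_M|\Theta_0|^2=\frac5{24}\int_M\scal^2.
\end{gather*}
Comparing with \eqref{eq:sharp}, we find that $\phi$ is parallel and $|\phi|=|\phi_0|$. Moreover, at each point $\eta^\phi=\omega\otimes\zeta$ for some $\zeta\in\spin(3)$.

The identity $|\eta^\phi|^2=6|\phi|^4$ gives $|\zeta|=|\phi|^2$. Therefore
\begin{gather*}
6|\zeta||\phi|^2=\big|\eta^\phi\big|^2=(\omega\cdot\zeta\phi,\phi)\leq|\zeta||\phi|\,|\omega\cdot\phi|,
\end{gather*}
so $|\omega\cdot\phi|\geq6|\phi|$. Identify $S$ with $\Delta$ as before. The eigenvalues of Clifford multiplication by $\omega$ have modulus at most $6$, and the eigenspaces of $\pm6\ii$ span the quaternionic line through $s$. So $\phi$ lies in that line, as does $\phi_0$.

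The group $\Spin(3)$ acts simply transitively on each sphere in this line. Hence a smooth gauge transformation takes $\phi$ to $\phi_0$. After this transformation, $\phi_0$ is parallel for both $\theta$ and $\theta_0$. No non-zero element of $\spin(3)$ annihilates $\phi_0$, so $\theta=\theta_0$.
\end{proof}

\section{Generic metrics}\label{sec:generic}

The a priori bound in Section~\ref{sec:compact} uses the fact that \eqref{eq:CM} prescribes the whole curvature. For $n\geq4$ the same fact makes the equations overdetermined. We show this by counting jets, a method used for other geometric equations in, for example, \cite{KrM}.

\begin{Theorem}\label{thm:generic}
Let $(M,g)$ be a closed oriented Riemannian manifold of dimension $n\geq4$, and fix any smooth endomorphism $E$ of $\bigwedge^2T^*M$. For a residual set of $f\in C^\infty(M)$, every solution of \eqref{eq:CM} for the metric ${\rm e}^{2f}g$ has $\Theta=0$. This holds for all $r$ and $m$, and for solutions on any open subset of $M$. For each $p\geq1$, the same is true for all members of a residual set of families in $C^\infty(M\times[0,1]^p)$.
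\end{Theorem}

\begin{proof}
Identify the spinor bundles of conformal metrics in the usual way. Given a solution $(\phi,\theta)$ for ${\rm e}^{2f}g$, put
\begin{gather*}
\psi={\rm e}^{(n-1)f/2}\phi,\qquad u=(3-n)f.
\end{gather*}
By the conformal covariance of the Dirac operator, the equations become
\begin{gather}
\dirac^\theta\psi=0,\qquad\Theta={\rm e}^uB,\qquad B=E\big(\eta^\psi\big),\label{eq:conf}
\end{gather}
where $\dirac^\theta$ and $\eta^\psi$ now refer to $g$. The Bianchi identity gives
\begin{gather}
{\rm d}u\wedge B+{\rm d}_\theta B=0.\label{eq:bianchi}
\end{gather}
Since $n\neq3$, it suffices to find a residual set of functions $u$.

Cover $M$ by finitely many open sets, each relatively compact in a coordinate chart equipped with an orthonormal frame. Suppose that $\Theta\neq0$ at a point $x$ of one of these sets. Choose indices with $B_{kl}(\partial_a,\partial_b)\neq0$ at $x$, and an index $c\notin\{a,b\}$. Near $x$, trivialize $F$ so that $\theta(\partial_c)=0$. We can now solve for all the derivatives in the direction $\partial_c$:
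\begin{itemize}\itemsep=0pt
\item The Dirac equation determines $\partial_c\psi$, since Clifford multiplication by ${\rm d}x^c$ is invertible.
\item The curvature equation in \eqref{eq:conf} gives $\partial_c(\theta(\partial_q))={\rm e}^uB(\partial_c,\partial_q)$ for $q\neq c$.
\item The $kl$-component of \eqref{eq:bianchi}, evaluated on $(\partial_c,\partial_a,\partial_b)$, determines $\partial_cu$ once we substitute for $\partial_c\psi$.
\end{itemize}
Thus $U=(\psi,\theta,u)$ satisfies a system
\begin{gather}
\partial_cU=G(x,U,\partial'U),\label{eq:CK}
\end{gather}
where $\partial'$ denotes the other $n-1$ coordinate derivatives. The function $G$ is smooth on the open set where $B_{kl}(\partial_a,\partial_b)\neq0$. Apart from $g$ and $E$, it depends only on the chart and on $r,m,k,l,a,b,c$. So only countably many systems \eqref{eq:CK} occur.

Fix one of them, and let $L$ be the number of real components of $U$. By differentiating \eqref{eq:CK}, we express the $N$-jet of $U$ at $x$ as a smooth function of $x$ and of the derivatives $(\partial')^\beta U(x)$ with $|\beta|\leq N$. In particular, the $N$-jet of $u$ at $x$ lies in the image of a smooth map
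\begin{gather*}
\Phi\colon\ Y\longrightarrow J^N(M,\R),\qquad\dim Y=n+L\binom{N+n-1}{n-1},
\end{gather*}
where $Y$ is an open subset of a Euclidean space. Neither $Y$ nor $\Phi$ depends on the solution. Choose $N$ so large that
\begin{gather}
p+\dim Y<\binom{N+n}{n},\label{eq:count}
\end{gather}
with $p=0$ in the case of a single metric.

Let $K\subset Y$ be compact. The families $u_t$, $t\in[0,1]^p$, whose $N$-jets avoid $\Phi(K)$ form an open set. To see that it is dense, replace $u_t$ by $u_t+\chi P$. Here $P$ is a polynomial of degree at most $N$ in the chart, and $\chi$ is a cut-off function equal to $1$ on our open set. Given $(y,t)\in Y\times[0,1]^p$, exactly one $P$ makes the jet of $u_t+P$, at the base point of $\Phi(y)$, equal to $\Phi(y)$. This $P$ depends smoothly on $(y,t)$. By \eqref{eq:count}, the polynomials obtained in this way form a set of measure zero. Hence there are arbitrarily small perturbations which avoid $\Phi(K)$.

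Intersecting these open dense sets, over a compact exhaustion of $Y$ and over all the systems \eqref{eq:CK}, proves the theorem.
\end{proof}

\begin{Corollary}
Let $n\geq4$, let $S$ be proper and let $E$ be negative definite. For a generic metric in any conformal class, every Clifford monopole has $\phi=0$, and $\mathcal M_S$ is the space of flat connections on $F$ modulo $\mathcal G$. In particular, the one-point moduli space of Theorem~{\rm\ref{thm:KE}} becomes empty after arbitrarily small conformal changes of the metric.
\end{Corollary}

\begin{proof}
If $\Theta=0$, then $\eta^\phi=0$, and so $\phi=0$. The bundle in Theorem~\ref{thm:KE} has no flat connection, since $p_1(F)\cup[\omega]^4\neq0$.
\end{proof}

\begin{Remark}
There is no conflict with Seiberg--Witten theory. For a positive spinor in dimension $4$ and $E=-{\rm Id}$, the system \eqref{eq:CM} includes the condition $\Theta^-=0$. The elliptic Seiberg--Witten equations are obtained by discarding it. This does not affect \eqref{eq:W}, because $\eta^\phi$ is self-dual. For $n\geq5$ the representation $\bigwedge^2\R^n$ of ${\rm SO}(n)$ is irreducible, so the $2$-forms admit no such splitting.
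\end{Remark}

\end{document}
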